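\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The inverse resonance problem in a waveguide]{Determination of a potential in a semi-infinite waveguide from its resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global uniqueness in an inverse resonance problem in more than one dimension. Every real, bounded, compactly supported potential in a half strip is determined by its resonances, up to reflection in the axis of the strip. No symmetry, smoothness or smallness is assumed. In a half cylinder of any dimension whose cross section has simple spectrum, we show that two potentials have the same resonances exactly when they are conjugate by a change of signs of the transverse modes. The main step is a substitute for the Hadamard factorization on the infinitely sheeted Riemann surface of the waveguide, obtained from products of conjugates of a determinant.
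\end{abstract}

\maketitle

\section{Introduction}

Resonances are the poles of the meromorphic continuation of a resolvent, and they take the place of eigenvalues when waves can escape to infinity \cite{DZ}. The inverse resonance problem asks whether they determine the operator. For a compactly supported potential on the half line the answer is yes: the resonances are the zeros of the Jost function, the Hadamard factorization recovers this function, and inverse scattering theory recovers the potential. For potentials depending on several variables the problem has remained open, and we know of no geometry in which resonances were shown to determine an arbitrary potential. Here we settle it for semi-infinite waveguides with simple thresholds.

The resonances of a waveguide lie on a Riemann surface with one square root for each transverse mode. Our starting point is the work of de Hoop and Iantchenko \cite{dHI} on the Rayleigh system, where there are two square roots. They study the Rayleigh determinant together with its conjugates, obtained by changing the signs of the roots. Ratios of conjugates give reflection coefficients, and the product of all conjugates is an entire function, to which Cartwright theory applies. In a waveguide the ratios of conjugates give all principal minors of an infinite reflection matrix. This is how a discrete set can encode a function of several variables.

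The difficulty is to recover these minors from their zeros and poles. The product over all sheets is now infinite, and the surface carries nonconstant functions of slow growth without zeros. We use alternating products over finite families of sheets. We show that products of high order are determined by the resonances, and then lower the order one step at a time, forming at each step an entire product of conjugates.

Let $Y$ be a compact connected Riemannian manifold of dimension $d-1\ge1$, with or without boundary. We consider $-\Delta+V(x,y)$ on $(0,\infty)\times Y$ with Dirichlet conditions. All potentials are real, bounded and compactly supported. We call $V$ and $\wt V$ \emph{isoresonant} if they have the same resonances on the whole Riemann surface, with multiplicities and including eigenvalues. We obtain three main results, collected in Theorem~\ref{th-main}. First, in the half strip, $Y=[0,\ell]$, two potentials are isoresonant if and only if
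\begin{equation}\label{res1}
   \wt V(x,y)=V(x,y)\ \text{ a.e.}\qquad\text{or}\qquad \wt V(x,y)=V(x,\ell-y)\ \text{ a.e.}
\end{equation}
Second, let $d$ be arbitrary and let the Laplacian of $Y$ have simple spectrum, which is the generic case \cite{Uh}. Let $\pi_j$ be its eigenprojections. Then two potentials are isoresonant if and only if, as multiplication operators,
\begin{equation}\label{res2}
   \wt V=\Sigma V\Sigma,\qquad \Sigma=\sum_j\eps_j\pi_j\quad\text{for some signs }\eps_j=\pm1 .
\end{equation}
If the profiles $V(\cdot,y)$ are different for different $y$, this forces $\wt V(x,y)=V(x,\iota(y))$ for an isometry $\iota$ of $Y$. Third, for every $Y$, a potential depending only on $x$ is determined by its resonances among all potentials, and on the full cylinder $\R\times Y$ only the zero potential is isoresonant with zero.

As to earlier work, uniqueness on the half line is due to Korotyaev \cite{Ko04} and to Brown, Knowles and Weikard \cite{BKW}. On the line it fails in general \cite{Zw01,Ko05}. Christiansen \cite{Ch06} used the four-sheeted surface of a steplike potential to recover the potential from its resonances under additional hypotheses; this is the closest one-dimensional precedent. In higher dimensions there are uniqueness theorems under symmetries which reduce the problem to one variable \cite{IK}, and results on the regularity and compactness of isoresonant sets \cite{SZ,HW,Ch19}; see also the survey \cite{DH}.

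For the cylinders and half cylinders considered here, Christiansen \cite{Ch04} counted the resonances on each fixed sheet, using the determinants of Section~\ref{s-D}. In \cite{Ch23} she proved that resonances distinguish the zero potential among smooth real potentials on $\R\times\mathbb S^1$. Our third result removes the smoothness and allows any cross section, although her theorem needs only the resonances near a sequence of thresholds. Her complex examples $v(x)e^{\ii y}$ show that the potentials in that result must be real. Isozaki, Kurylev and Lassas \cite{IKL} solved an inverse problem for manifolds with cylindrical ends in which the data are the scattering matrix of one end at all energies.

\section{Schr\"odinger operator in a waveguide}

Let $0\le\nu_1<\nu_2<\dots$ be the distinct eigenvalues of the Laplacian of the smooth manifold $Y$, with the Dirichlet condition if $\partial Y\ne\emptyset$. They are called \emph{thresholds}, and $\pi_j$ are the eigenprojections. The first threshold is simple, with an eigenfunction $\phi_1$ which is positive in the interior. By Weyl's law,
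\begin{equation}\label{weyl}
   \sum_{j\in J(r)}\rank\pi_j\le Cr^{(d-1)/2},\qquad J(r):=\{j:\nu_j\le r\},\quad r\ge1 .
\end{equation}
We treat the half cylinder $X=(0,\infty)\times Y$, for which we put $\beta=1$, together with the full cylinder $X=\R\times Y$, for which $\beta=0$. Let $P_0$ be the nonnegative Dirichlet Laplacian of $X$, $P_V=P_0+V$ and $R_V(z)=(P_V-z)^{-1}$. We may assume that $V$ and $\wt V$ are supported in $[0,H]\times Y$. Objects associated with $\wt V$ carry a tilde. We write $\cH=L^2((0,H)\times Y)$ and $(f,g)=\int fg$. The word \emph{symmetric} refers to this bilinear form.

Separation of variables gives
\begin{equation}\label{R0}
   R_0=\sum_jG(q_j)\pi_j,\qquad
   G(q)(x,x')=\frac{\ii}{2q}\Bigl(e^{\ii q|x-x'|}-\beta e^{\ii q(x+x')}\Bigr),
\end{equation}
with the quasimomenta $q_j=\sqrt{z-\nu_j}$, $\Im q_j>0$. Except in Section~\ref{s-rec}, we regard $R_0$ as an operator on $\cH$. For all $q\neq0$ we have, on $L^2(0,H)$,
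\begin{equation}\label{Gbound}
   \|G(q)\|\le H|q|^{-1}e^{2H\max(0,-\Im q)} .
\end{equation}

\section{Thresholds and Riemann surface}

The Riemann surface $\cR$ consists of the sequences $\zeta=(z,q_1,q_2,\dots)$ such that $q_j^2=z-\nu_j$ for all $j$ and $\Im q_j>0$ for all large $j$. The local coordinate is $q_j$ over $z=\nu_j$, and $z$ elsewhere. The \emph{physical sheet} is the set where all $\Im q_j>0$. We identify it with $\C\setminus[\nu_1,\infty)$ and denote its points by $z$.

The letters $E,E',F$ denote finite subsets of $\N$, and $\triangle$ is the symmetric difference. The \emph{conjugation} $w_E$ changes the signs of the $q_j$ with $j\in E$. It is a biholomorphic map of $\cR$, and $w_Ew_F=w_{E\triangle F}$. The conjugations act transitively on the points over any $z$. Continuation along a small circle around $\nu_j$ produces $w_j:=w_{\{j\}}$, so $\cR$ is connected.

By (\ref{R0}) and (\ref{Gbound}), $R_0$ continues to $\cR$ as a family of compact symmetric operators. It is holomorphic if $\beta=1$, and has poles of finite rank over the thresholds if $\beta=0$. We put
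\[
   B(\zeta)=I+VR_0(\zeta),\qquad T(\zeta)=B(\zeta)^{-1}V .
\]
By Fredholm theory $T$ is meromorphic on $\cR$, and it is symmetric. For nonreal $z$ on the physical sheet,
\begin{equation}\label{T}
   T=V-VR_VV,\qquad R_V=R_0-R_0TR_0 .
\end{equation}
The cut-off resolvent continues as $R_0B^{-1}$, and its poles are the resonances.

\begin{definition}
The multiplicity of $\zeta\in\cR$ as a resonance is
$m_V(\zeta)=\frac1{2\pi\ii}\tr\oint B^{-1}\,dB$,
the integral being over a small circle around $\zeta$. Two potentials are isoresonant if $m_V=m_{\wt V}$ on $\cR$.
\end{definition}

This is the Gohberg--Sigal multiplicity \cite{GS}, \cite[Appendix~C]{DZ}. Where $B$ is holomorphic, it is positive exactly when $B(\zeta)$ is not invertible. (Over the thresholds of the full cylinder it counts resonances relative to $V=0$.) It is additive for products of families, and for the identity plus a trace class family it equals the order of the determinant.

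\section{Conjugate determinants and their properties}\label{s-D}

\subsection{Conjugation identities}

We introduce the symmetric finite rank operators
\[
   A_j(\zeta)=\frac1{2\ii}\bigl(G(q_j)-G(-q_j)\bigr)\pi_j .
\]
The kernel in $x,x'$ is $q_j^{-1}\sin(q_jx)\sin(q_jx')$ if $\beta=1$, and $(2q_j)^{-1}\cos(q_j(x-x'))$ if $\beta=0$. In particular $A_j\ge0$ when $q_j>0$. The sum $A_E=\sum_{j\in E}A_j$ is orthogonal, so that
\begin{equation}\label{Abound}
   \|A_E\|\le \max_{j\in E}H|q_j|^{-1}e^{2H|\Im q_j|},\qquad \rank A_E\le2\sum_{j\in E}\rank\pi_j .
\end{equation}
As $R_0\circ w_E=R_0-2\ii A_E$, we can define the meromorphic functions
\[
   D_E(\zeta)=\det\bigl(B(\zeta)^{-1}B(w_E\zeta)\bigr)=\det\bigl(I-2\ii T(\zeta)A_E(\zeta)\bigr).
\]
They correspond to the ratios of a conjugate of the Rayleigh determinant to the determinant itself in \cite{dHI}. The multiplicativity of determinants and the additivity of multiplicities give

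\begin{lemma}[Conjugation of determinants]\label{l-conj}
We have $D_\emptyset=1$ and $D_{E\triangle F}=D_E\cdot(D_F\circ w_E)$. The order of $D_E$ at $\zeta$ is $m_V(w_E\zeta)-m_V(\zeta)$.
\end{lemma}

\subsection{Reflection matrix in terms of the determinants}

The block $A_jTA_k$ describes the scattering of mode $k$ into mode $j$. For finitely many channels, the formulas expressing such coefficients through conjugates of one determinant are the Le~Couteur--Newton relations \cite{LC,Ne}. We combine them with the fact that principal minors determine a symmetric matrix up to signs, which goes back to Engel and Schneider \cite{ES}, and obtain

\begin{lemma}\label{l-signs}
Let $X$ be the half cylinder and let all thresholds be simple. If $\wt D_E=D_E$ for all $E$, then there are constant signs $\eps_j$ such that, on $\cR$,
\begin{equation}\label{signs}
   A_j\wt TA_k=\eps_j\eps_kA_jTA_k\qquad\text{for all }j,k .
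\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_j$ be real normalized eigenfunctions, $e_j=q_j^{-1}\sin(q_jx)\phi_j(y)$ and $T_{jk}=(Te_j,e_k)=T_{kj}$. Then $A_j=q_j(\cdot,e_j)e_j$ and $D_E=\det(\delta_{jk}-2\ii q_jT_{jk})_{j,k\in E}$. Expansion in principal minors and inclusion--exclusion give
\[
   \sum_{E\subset F}(-1)^{|F\setminus E|}D_E=\det(T_{jk})_{j,k\in F}\prod_{j\in F}(-2\ii q_j).
\]
Thus $(T_{jk})$ and $(\wt T_{jk})$ are symmetric matrices over the field of meromorphic functions on $\cR$ with the same finite principal minors. Those of orders one and two give $\wt T_{jj}=T_{jj}$ and $\wt T_{jk}^2=T_{jk}^2$. Join $j\ne k$ by an edge if $T_{jk}\not\equiv0$. On each edge $\wt T_{jk}=\eps_{jk}T_{jk}$ with a constant sign $\eps_{jk}$.

Consider a cycle of length at least three without chords. The principal minor on its vertices is a polynomial in the $T_{jj}$ and $T_{jk}^2$, plus or minus twice the product of the $T_{jk}$ along the cycle. Hence the product of the $\eps_{jk}$ along the cycle is $1$. A chord splits a cycle into two shorter ones, so the same holds for every cycle. Fix a vertex in each component of the graph, and let $\eps_j$ be the product of the signs along any path from that vertex to $j$. Then $\wt T_{jk}=\eps_j\eps_kT_{jk}$, which is (\ref{signs}).
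\end{proof}

\subsection{Conservation of flux}

For arbitrary $Y$ and either cylinder, one determinant detects whether the lowest mode is converted into others.

\begin{lemma}\label{l-flux}
We have $|D_{\{1\}}(\lambda+\ii0)|=1$ for almost all $\lambda>\nu_1$ if and only if $A_kTA_1=A_1TA_k=0$ on $\cR$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Let $\nu_n<\lambda<\nu_{n+1}$, where $\lambda+\ii0$ is not a pole of $T$, and put $A=A_1+\dots+A_n\ge0$. Then $R_0-R_0^*=2\ii A$, whence $T^*-T=2\ii T^*AT$. Therefore $S=I-2\ii A^{1/2}TA^{1/2}$ is unitary. Its compression to the range of $\pi_1$ is a contraction with determinant $D_{\{1\}}$. This determinant has modulus one exactly when the compression is unitary, that is, when $(I-\pi_1)S\pi_1=0$. The last condition says that $A_kTA_1=0$ for $2\le k\le n$. Analytic continuation and the symmetry of $T$ complete the proof.
\end{proof}

\section{Resolvent and recovery of the potential}\label{s-rec}

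The operator $\Sigma$ is not local in $y$, so uniqueness theorems for the scattering matrix do not apply directly to (\ref{signs}). We use the ideas of the boundary control method of Belishev \cite{Be} in the variable $x$ alone. We write $X_a=X\cap\{x>a\}$.

\begin{theorem}\label{th-rec}
Let $Y$ be arbitrary and $X$ either cylinder. If (\ref{signs}) holds, then $\wt V=\Sigma V\Sigma$ with $\Sigma=\sum_j\eps_j\pi_j$.
\end{theorem}

\begin{proof}
Let $f,g\in L^2(X_H)$ and let $z$ be nonreal. By (\ref{R0}), the restriction of $\pi_jR_0(z)f$ to $0<x<H$ is an element of the range of $\pi_j$ multiplied by $\sin(q_jx)$ if $\beta=1$, and by $e^{-\ii q_jx}$ if $\beta=0$. In both cases it lies in the range of $A_j$. Since $\Sigma$ commutes with $R_0$, (\ref{T}) and (\ref{signs}) give
\[
   (R_{\wt V}(z)\Sigma f,\Sigma g)=(R_V(z)f,g).
\]
By the spectral theorem, $\langle\varphi(P_{\wt V})\Sigma f,\Sigma g\rangle=\langle\varphi(P_V)f,g\rangle$ for all bounded Borel functions $\varphi$. Hence
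\[
   U\varphi(P_V)f:=\varphi(P_{\wt V})\Sigma f,\qquad f\in L^2(X_H),
\]
extends to an isometry between the closed spans of such vectors. By Lemma~\ref{l-control} in the appendix, $U$ is unitary on $L^2(X)$ and maps $L^2(X_a)$ onto itself for $a<H$. The same holds for $a\ge H$, because $U=\Sigma$ on $L^2(X_H)$. Thus $U$ commutes with multiplication by bounded functions of $x$, and by construction $UP_V=P_{\wt V}U$.

For $\chi(x)=\arctan x$ we have $[P_V,\chi]=[P_{\wt V},\chi]=-2\chi'\partial_x-\chi''$, and $\chi'>0$. It follows that $U\partial_xu=\partial_xUu$ for $u$ in the domain of $P_0$. Take $u=\chi_0(x)\phi(y)$, where $\phi$ is an eigenfunction on $Y$ and $\chi_0$ is a test function equal to $1$ on $(a,H+1)$, with $a<H$ (and $a>0$ if $\beta=1$). On this interval $\partial_xu$ vanishes, hence so does $\partial_xUu$. As $Uu=\Sigma\phi$ for $H<x<H+1$, we get $Uu=\Sigma\phi$ for $a<x<H+1$. Multiplying by functions of $x$ and varying $a$ and $\phi$, we conclude that $U=\Sigma$. Finally, $\Sigma P_V=P_{\wt V}\Sigma$ and $\Sigma P_0=P_0\Sigma$ give the assertion.
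\end{proof}

\section{Analytic properties of the conjugate determinants}

In this section $Y$ is arbitrary, $X$ is either cylinder, and $V$, $\wt V$ are isoresonant. By Lemma~\ref{l-conj}, the functions
\[
   h_E=\wt D_E/D_E
\]
are holomorphic and without zeros on $\cR$. We shall prove that $h_E=1$. A growth bound alone cannot give this: the function $q_1+q_2$ has no zeros, as $(q_1+q_2)(q_1-q_2)=\nu_2-\nu_1$.

For $F\ne\emptyset$ we introduce the \emph{alternating product}
\[
   g_F=\prod_{E'\subset F}h_{E'}^{(-1)^{|F\setminus E'|}} .
\]
The exponents sum to zero, so Lemma~\ref{l-conj} yields
\begin{equation}\label{gconj}
   g_F\circ w_E=\prod_{E'\subset F}h_{E\triangle E'}^{(-1)^{|F\setminus E'|}} .
\end{equation}
In particular,
\begin{equation}\label{gflip}
   g_F\circ w_j=1/g_F\quad\text{for }j\in F,\qquad g_F\circ w_j=g_F\,g_{F\cup\{j\}}\quad\text{for }j\notin F .
\end{equation}
Constants may depend on $Y$, $H$, $V$ and $\wt V$. Dependence on $E$ or $F$ is indicated by a subscript.

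\subsection{Cartwright property on a fixed sheet}

We use the following form of the Nevanlinna factorization \cite[Section~III.G]{Koo}. Let $f\not\equiv0$ be holomorphic near the half plane $\Im k\ge k_0$, with $|f(k)|\le Ce^{C\Im k}$ there. Then $\log|f|$ is the sum of $\log|b|$, where $b$ is the Blaschke product of the zeros of $f$, of a real multiple of $\Im k-k_0$, and of the Poisson integral of the boundary values of $\log|f|$.

\begin{lemma}\label{l-cart}
There is $k_0>0$ such that, for each $E$, the function $\log|h_E(k^2)|$ is bounded for $\Im k\ge k_0$, and $h_E(k^2)\to1$ as $k\to\infty$ on the line $\Im k=k_0$.
\end{lemma}

\begin{proof}
At the point $z=k^2$ of the physical sheet, $|q_j|^2=|k-\sqrt{\nu_j}|\,|k+\sqrt{\nu_j}|\ge k_0^2$ for all $j$. By (\ref{Gbound}), $T$ is holomorphic and bounded there if $k_0$ is large. Moreover $|q_j-k|=\nu_j/|q_j+k|\le\nu_j/k_0$, so (\ref{Abound}) gives
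\[
   |D_E(k^2)-1|\le C_E|k|^{-1}e^{C_E\Im k},
\]
and likewise for $\wt D_E$. Hence $h_E(k^2)\to1$ at both ends of each horizontal line. We factorize $D_E$ and $\wt D_E$. Their Blaschke products coincide, so $\log|h_E(k^2)|$ equals $\tau(\Im k-k_0)$ plus the Poisson integral of a continuous function vanishing at infinity. Letting $k\to\infty$ on the line $\Im k=k_0+1$, we find that $\tau=0$.
\end{proof}

\subsection{Estimates uniform in the sheet}

We begin with the segments $I_r^\pm=[2r,3r]\pm\ii\sqrt r$, over which all the sheets with $E\subset J(r)$ can be treated perturbatively.

\begin{lemma}\label{l-born}
Let $z\in I_r^\pm$ and $E\subset J(r)$. For large $r$ we have $\log|D_E(z)|\ge-Cr^{(d-1)/2}$, and the same for $\wt D_E$. For each $F\neq\emptyset$ and $r\ge r_F$,
\begin{equation}\label{small}
   |g_F(w_Ez)-1|\le C_F\,r^{-|F|/2}.
\end{equation}
\end{lemma}

\begin{proof}
At $\zeta=w_Ez$ we have $|q_j|^2\ge|\Im z|=\sqrt r$ for all $j$. If $j\in J(r)$, then $(\Re q_j)^2\ge\Re z-\nu_j\ge r$, and $2|\Re q_j\Im q_j|=\sqrt r$ gives $|\Im q_j|\le1/2$. If $j\notin J(r)$, then $\Im q_j>0$. Thus $\|R_0(\zeta)\|\le Cr^{-1/4}$ by (\ref{Gbound}), and $\|T(\zeta)\|\le C$ for large $r$. By (\ref{Abound}),
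\[
   \|T(\zeta)A_{E'}(\zeta)\|\le Cr^{-1/2}\qquad\text{for all }E'\subset J(r).
\]
Applied at $\zeta=z$, this gives $|D_E(z)|\ge2^{-\rank A_E}$, and the first claim follows from (\ref{weyl}).

Next let $r$ be so large that $F\subset J(r)$. For $E'\subset F$,
\[
   \log D_{E'}(\zeta)=-\sum_{n\ge1}\frac{(2\ii)^n}{n}\sum_{j_1,\dots,j_n\in E'}\tr\bigl(TA_{j_1}\cdots TA_{j_n}\bigr).
\]
We multiply by $(-1)^{|F\setminus E'|}$ and sum over $E'$. Only the terms with $\{j_1,\dots,j_n\}=F$ survive, and these have $n\ge|F|$. Their sum is bounded by $C_F\sum_{n\ge|F|}(C|F|r^{-1/2})^n$. The same holds for $\wt V$, which proves (\ref{small}).
\end{proof}

Away from these segments a crude bound suffices. What matters is that its exponent,
\[
   \alpha=(d+3)/2,
\]
does not depend on $E$ or $F$.

\begin{lemma}\label{l-harnack}
For large $r$, $E\subset J(r)$, and nonreal $z$ on the physical sheet with $|z|\le8r$,
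\[
   \bigl|\log|h_E(z)|\bigr|\le Cr^\alpha\eta^{-2},\qquad\eta=\min(1,|\Im z|).
\]
\end{lemma}

\begin{proof}
Let $\Im z>0$; the other case is the same. Consider the half disc
\[
   \Omega=\{z':\ \Im z'>\eta/2,\ |z'-\ii\eta/2|<10r\}.
\]
In $\Omega$, $T$ is holomorphic and $\|T\|\le C/\eta$ by (\ref{T}), while $\|A_E\|\le C\eta^{-1/2}e^{C\sqrt r}$. By (\ref{weyl}), (\ref{Abound}) and Lemma~\ref{l-born}, we can take $L=Cr^{d/2}/\eta$ such that $|D_E|\le e^L$ in $\Omega$ and $|D_E(z_*)|\ge e^{-L}$ at $z_*=2r+\ii\sqrt r$. The same holds for $\wt D_E$, which has the same zeros. Let $b$ be the Blaschke product of these zeros, transferred to $\Omega$ by a conformal map. The functions
\[
   p=L-\log|D_E/b|,\qquad\wt p=L-\log|\wt D_E/b|
\]
are harmonic and nonnegative in $\Omega$, and are at most $2L$ at $z_*$. The distances of $z$ and $z_*$ from the diameter of $\Omega$ are at least $\eta/2$ and $\sqrt r/2$, and their distances from the arc are at least $r$. Harnack's inequality therefore gives
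\[
   p(z)\le C(r/\eta)\,p(\ii r)\le C(r/\eta)\sqrt r\,p(z_*)\le Cr^\alpha\eta^{-2},
\]
and likewise for $\wt p$. It remains to note that $\log|h_E|=p-\wt p$.
\end{proof}

We now take all the conjugates together. Let $\cR_r$ be the set of $\zeta$ with $|z|\le r$ and $\Im q_j>0$ for $j\notin J(r)$. It is a finite branched cover of the disc, and its points over a nonreal $z$ are the $w_Ez$ with $E\subset J(r)$. The sets $\cR_r$ increase and exhaust $\cR$. For fixed $F$ we put
\[
   u_r(z)=\max\bigl\{\bigl|\log|g_F(\zeta)|\bigr|:\ \zeta\in\cR_r\text{ lies over }z\bigr\},\qquad M_F(r)=\max_{|z|\le r}u_r(z).
\]
The function $u_r$ is continuous, and away from the thresholds it is locally a maximum of finitely many harmonic functions. Hence it is subharmonic in $|z|<r$. Both $u_r$ and $M_F(r)$ are nondecreasing in $r$. The singular factor $\eta^{-2}$ is removed in

\begin{lemma}\label{l-poly}
For each $F\neq\emptyset$ we have $M_F(r)\le C_Fr^\alpha$ for $r\ge1$.
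\end{lemma}

\begin{proof}
We may assume that $r$ is large. By (\ref{gconj}) and Lemma~\ref{l-harnack}, $u=u_{2r}$ satisfies $u\le C_Fr^\alpha\eta^{-2}$. As $\eta^{-1/2}$ is uniformly integrable over unit discs, it suffices to show that, for $|z_0|\le r$,
\[
   u(z_0)^{1/4}\le C\int_{|z-z_0|<1}u^{1/4} .
\]
This inequality holds for all nonnegative subharmonic functions (cf.\ \cite{FS}); we recall the argument. Let $z_1$ maximize $(1-|z-z_0|)^8u(z)$ in the closed unit disc about $z_0$. We may assume that the maximum is positive. With $t=1-|z_1-z_0|$ we have $u\le2^8u(z_1)$ for $|z-z_1|\le t/2$. The mean value inequality on this disc gives $u(z_1)\le Ct^{-2}u(z_1)^{3/4}\int u^{1/4}$. Thus $u(z_0)^{1/4}\le t^2u(z_1)^{1/4}\le C\int u^{1/4}$.
\end{proof}

\subsection{Alternating products of high order}

The decay in (\ref{small}) improves with $|F|$, whereas the growth in Lemma~\ref{l-poly} stays the same. This leads to

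\begin{lemma}\label{l-high}
There is $N$ such that $g_F=1$ on $\cR$ whenever $|F|\ge N$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/4)$ so small that $\kappa:=4e^{-1/(4\delta)}<4^{-\alpha}$. Let $\theta>0$ be the minimum, over $\{|z|\le2,\ \Im z\ge\delta/2\}$, of the harmonic measure of $[2,3]$ in the half disc $\{|z|<4,\ \Im z>0\}$. Choose $N\ge2(\alpha+2)/\theta$, and let $|F|\ge N$. We first show that, for $r\ge r_F$,
\begin{equation}\label{offaxis}
   u_r(z)\le C_F/r\qquad\text{if }|z|\le r,\ |\Im z|\ge\delta r .
\end{equation}
Let $E\subset J(r)$. In the upper half plane, let $f(z)$ be the branch of $\log g_F(w_Ez)$ with $|f|\le C_Fr^{-|F|/2}$ on $I_r^+$; see (\ref{small}). By (\ref{gconj}) and Lemma~\ref{l-harnack}, $|\Re f|\le C_Fr^\alpha$ for $|z|\le8r$, $\Im z\ge1$. Consequently $|f'|\le C_Fr^\alpha$, and then $|f|\le C_Fr^{\alpha+1}$, in the half disc $\{\Im z\ge\sqrt r,\ |z-\ii\sqrt r|\le4r\}$. The diameter of this half disc contains $I_r^+$. The two constants theorem gives
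\[
   |f(z)|\le C_F\,r^{\alpha+1-\theta|F|/2}\le C_F/r\qquad\text{for }|z|\le r,\ \Im z\ge\delta r .
\]
The constants do not depend on $E$. The lower half plane is treated in the same way, using $I_r^-$, and (\ref{offaxis}) follows.

To cross the branch cuts we use the rectangle $Q=\{|\Re z|\le r/2,\ |\Im z|\le\delta r\}$ and the harmonic function
\[
   \omega(z)=2\cos\Bigl(\frac{\Im z}{\delta r}\Bigr)\cosh\Bigl(\frac{\Re z}{\delta r}\Bigr)\Big/\cosh\Bigl(\frac1{2\delta}\Bigr).
\]
It is positive in $Q$, exceeds $1$ on the vertical sides, and is at most $\kappa$ for $|\Re z|\le r/4$. By (\ref{offaxis}) and the maximum principle, $u_r\le C_F/r+M_F(r)\,\omega$ in $Q$. As $u_{r/4}\le u_r$, this and (\ref{offaxis}) yield
\[
   M_F(r/4)\le C_F/r+\kappa M_F(r),\qquad r\ge r_F .
\]
By iteration, $M_F(r)\le C_F/r+\kappa^nM_F(4^nr)$ for all $n$. The last term tends to zero as $n\to\infty$, by Lemma~\ref{l-poly} and the choice of $\kappa$. Thus $M_F(r)\le C_F/r$. Since $M_F$ is nondecreasing, it vanishes. Hence $|g_F|=1$ on $\cR$, so $g_F$ is constant, and the constant is $1$ by (\ref{small}).
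\end{proof}

\subsection{Entire products of conjugates and proof of the main results}

We can now prove the substitute for the Hadamard factorization.

\begin{theorem}\label{th-det}
If $V$ and $\wt V$ are isoresonant, then $\wt D_E=D_E$ for all $E$.
\end{theorem}

\begin{proof}
We show that $g_F=1$ for all $F\ne\emptyset$, by descending induction on $|F|$ starting from Lemma~\ref{l-high}. Suppose that $g_{F\cup\{j\}}=1$ for all $j\notin F$. By (\ref{gflip}), the only conjugates of $g_F$ are then $g_F$ and $1/g_F$. The product of the conjugates of $g_F-1$,
\[
   \Phi=(g_F-1)(1/g_F-1),
\]
is invariant under all $w_E$. It is therefore a function of $z$ alone, holomorphic away from the thresholds and locally bounded, hence entire. It has finite order by Lemma~\ref{l-poly}. By Lemma~\ref{l-cart}, $\Phi(k^2)$ is bounded for $|\Im k|\ge k_0$ and tends to zero along $\Im k=k_0$. By the Phragm\'en--Lindel\"of principle it is also bounded in the remaining strip, and Liouville's theorem gives $\Phi=0$. Thus $g_F=1$.

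In particular $h_{\{j\}}=g_{\{j\}}=1$ on $\cR$ for all $j$. By Lemma~\ref{l-conj}, $h_E=1$ for all $E$.
\end{proof}

We arrive at the results announced in the introduction.

\begin{theorem}\label{th-main}
Let $V$ and $\wt V$ be real, bounded and compactly supported on $X$.
\begin{itemize}
\item[(i)] If $X=(0,\infty)\times[0,\ell]$, they are isoresonant if and only if (\ref{res1}) holds.
\item[(ii)] If $X=(0,\infty)\times Y$ and all thresholds are simple, they are isoresonant if and only if (\ref{res2}) holds. If they are isoresonant and $y\mapsto V(\cdot,y)\in L^2(0,H)$ is injective outside a null set, then $\wt V(x,y)=V(x,\iota(y))$ for an isometry $\iota$ of $Y$.
\item[(iii)] Let $Y$ be arbitrary, let the potentials be isoresonant, and let $V$ depend only on $x$. Then $\wt V$ depends only on $x$. On the half cylinder, $\wt V=V$. On the full cylinder, $V=0$ implies $\wt V=0$.
\end{itemize}
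\end{theorem}

\begin{proof}
We start with (ii). Isoresonance implies (\ref{res2}) by Theorem~\ref{th-det}, Lemma~\ref{l-signs} and Theorem~\ref{th-rec}. Conversely, (\ref{res2}) gives $\wt B=\Sigma B\Sigma$, whence $m_{\wt V}=m_V$.

For the second claim we may assume that $\eps_1=1$. Let $(\psi_n)$ be a real orthonormal basis of $L^2(0,H)$ and $f_n(y)=\int V(x,y)\psi_n(x)\,dx$. These functions separate points outside a null set, so they generate the von Neumann algebra $L^\infty(Y)$. Since $\Sigma f_n\Sigma=\wt f_n$, the operator $\Sigma f\Sigma$ is a multiplication for every $f\in L^\infty(Y)$. If $f\ge0$, then $\Sigma(f\phi_1)=(\Sigma f\Sigma)\phi_1\ge0$. By density, $\Sigma=\Sigma^{-1}$ preserves positivity. It is thus an order isomorphism of $L^2(Y)$ commuting with the Dirichlet heat semigroup. By the theorem of Arendt, Biegert and ter Elst \cite{ABE}, such an operator has the form $f\mapsto c\,f\circ\iota$, with $c>0$ and $\iota$ an isometry. (Their hypotheses, connectedness and regularity in capacity, hold for the interior of $Y$.) This proves (ii).

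In (i), reflection clearly preserves the resonances. For the converse we rescale so that $\ell=\pi$. The thresholds $j^2$ are simple, with $\phi_j=\sqrt{2/\pi}\sin jy$. Let
\[
   c_m(x)=\frac1\pi\int_0^\pi V(x,y)\cos my\,dy .
\]
Then $c_m\to0$ in $L^2(0,H)$, and (\ref{res2}) reads
\[
   \wt c_m-\wt c_{2j+m}=\eps_j\eps_{j+m}(c_m-c_{2j+m}),\qquad j\ge1,\ m\ge0 .
\]
Taking $m=0$ and $j\to\infty$, we get $\wt c_0=c_0$, and then $\wt c_{2j}=c_{2j}$ for every $j$. For odd $m$ we get $\eps_j\eps_{j+m}c_m\to\wt c_m$ as $j\to\infty$. Hence either $c_m=\wt c_m=0$, or $\eps_j\eps_{j+m}$ equals a fixed sign $s_m$ for large $j$ and $\wt c_m=s_mc_m$. If $m$ and $n$ are odd and $c_m,c_n\ne0$, then for large $j$
\[
   s_m=s_m^{\,n}=\eps_j\eps_{j+mn}=s_n^{\,m}=s_n .
\]
Therefore $\wt c_m=c_m$ for all $m$, or $\wt c_m=(-1)^mc_m$ for all $m$. This is (\ref{res1}).

In (iii), $T$ commutes with every $\pi_j$. By Theorem~\ref{th-det} and Lemma~\ref{l-flux}, used in both directions, $A_k\wt TA_1=A_1\wt TA_k=0$ for $k\ge2$. So (\ref{signs}) holds for the pair $(\wt V,\wt V)$, with $\eps_1=1$ and $\eps_k=-1$ for $k\ge2$. By Theorem~\ref{th-rec}, $\wt V$ commutes with $\pi_1$. Then $\wt V(x,\cdot)\phi_1$ is a multiple of $\phi_1>0$ for almost all $x$, and $\wt V$ depends only on $x$.

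On the half cylinder, put $t(q)=((I+VG(q))^{-1}Ve,e)$ with $e(x)=q^{-1}\sin qx$. Then $D_{\{1\}}=1-2\ii q_1t(q_1)$, so $\wt t=t$. As $A_jTA_k=\delta_{jk}\,q_jt(q_j)A_j$, (\ref{signs}) holds with all $\eps_j=1$, and Theorem~\ref{th-rec} gives $\wt V=V$.

On the full cylinder, suppose that $V=0$ and $\wt V\ne0$. A nonzero real, bounded, compactly supported potential on the line has infinitely many resonances, none of them in $\R\setminus\{0\}$ (see \cite{Zw87} and \cite[Chapter~2]{DZ}). So $I+\wt VG(q)$ fails to be invertible for some nonreal $q$. At a point $\zeta$ with $q_1=q$, the family $\wt B$ is holomorphic and not invertible. Thus $m_{\wt V}(\zeta)>0=m_V(\zeta)$, a contradiction.
\end{proof}

\section{Discussion}

We showed that the resonances of a potential on any cylinder determine all the conjugate determinants. With one end and simple thresholds these determine the reflection matrix up to signs, and then the potential up to the conjugation (\ref{res2}). In the half strip this leaves only the reflection, which is unavoidable. In higher dimensions we identified $\Sigma$ with an isometry only under the injectivity condition of Theorem~\ref{th-main}(ii). By Whitney's embedding theorem, applied to $y\mapsto(V(x_1,y),\dots,V(x_{2d-1},y))$, that condition holds on an open dense subset of $C^\infty([0,H]\times Y)$.

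For multiple thresholds, or with two ends, Theorem~\ref{th-det} yields only those principal minors which are made of whole blocks, and we have not solved the inverse problem there beyond Theorem~\ref{th-main}(iii). With two ends some nonuniqueness is inherited from the line. Our proof uses all the sheets, and we do not know whether those adjacent to the physical one suffice.

\appendix
\section{Waves generated in the end of the waveguide}

We use Tataru's theorem \cite{Ta}, see also \cite{LL}, in the following form. Let the metric be smooth and $V$ bounded, both independent of $t$. An $H^1_{\rm loc}$ solution of $(\partial_t^2-\Delta+V)u=0$ which, near a point of a smooth noncharacteristic hypersurface, vanishes on one side of it, vanishes in a neighborhood of that point. We write $W(t)=\sin(t\sqrt{P_V})/\sqrt{P_V}$.

\begin{lemma}\label{l-control}
Let $a<H$, with $a\ge0$ for the half cylinder. The closed span of the vectors $W(t)f$, with $|t|<H-a$ and $f\in L^2(X_H)$, is $L^2(X_a)$.
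\end{lemma}

\begin{proof}
These vectors lie in $L^2(X_a)$ by finite speed of propagation. Let $g$ be orthogonal to all of them. Then $u(t)=W(t)g$ belongs to $C(\R;H^1)\cap C^1(\R;L^2)$, solves the wave equation, and vanishes for $|t|<H-a$, $x>H$. Choose a coordinate ball $|y-y_0|<\rho$ with closure in the interior of $Y$, and $\eta>0$. Put
\[
   \psi=x-\sqrt{t^2+\eta^2}-(H-a)\rho^{-2}|y-y_0|^2,\qquad O=\{|t|<H-a,\ x>a,\ |y-y_0|<\rho\}.
\]
The level sets of $\psi$ are noncharacteristic, since $|\partial_t\psi|<1=\partial_x\psi$. The set $O\cap\{\psi\ge a+\eta,\ x\le H\}$ is compact. If it met the support of $u$, then $\psi$ would attain its maximum over $O\cap\operatorname{supp}u$, and Tataru's theorem at a point of maximum would give a contradiction. Hence $u$ vanishes near $(0,x,y_0)$ for $x>a+2\eta$. As $y_0$ and $\eta$ are arbitrary, $g=\partial_tu(0)$ vanishes on $X_a$.
\end{proof}

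\end{document}
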